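\documentclass[aps,prd,amsmath,amssymb]{revtex4}
\usepackage{slashed}
\newcommand{\Ph}{P_{h\perp}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\title{Kotzinian-Mulders effect in semi-inclusive DIS: Wandzura-Wilczek relations to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine the twist-two part of the Kotzinian-Mulders effect in semi-inclusive deep inelastic scattering (SIDIS) to all orders in $\alpha_s$.
We show that the twist-two parts of the transverse momentum dependent (TMD) distributions $g_{1T}$ and $g_{1L}$ obey $g_{1T}(x,b_T)=x\int_x^1 d\xi\, g_{1L}(\xi,b_T)/\xi$, for quarks and for gluons.
This proves a recent conjecture, and shows in addition that the relation has no target mass corrections.
With the known helicity coefficients, it raises the twist-two matching of $g_{1T}$ from one loop to three loops.
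The mass corrections to each distribution are summed at every loop order by a single Bessel kernel.
We then express the Kotzinian-Mulders structure function through the longitudinal double spin structure function.
Assuming collinear factorization at the first subleading power, we extend this relation to hadron transverse momenta of order $Q$ and to all three double spin modulations of a transversely polarized target.
\end{abstract}
\maketitle

\section{Introduction}

How the spin of the nucleon is correlated with the motion of its partons is a central question of hadron physics.
Semi-inclusive deep inelastic scattering (SIDIS) addresses it through azimuthal asymmetries.
At small transverse momentum these asymmetries factorize into transverse momentum dependent (TMD) distributions and fragmentation functions \cite{Collins,Bacchetta}.

The Kotzinian-Mulders (KM) function $g_{1T}$ \cite{KM}, also called the worm-gear-T function, describes the helicity of partons in a transversely polarized nucleon.
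It generates the double spin asymmetry $A_{LT}^{\cos(\phi_h-\phi_S)}$, or KM effect.
This asymmetry has been measured by HERMES, COMPASS and JLab \cite{data}, and $g_{1T}$ has been fitted to the data \cite{Bhattacharya,Horstmann,Portela}.
At small transverse distance $b_T$ the function has a twist-two part, fixed by the collinear helicity distributions, and a twist-three part \cite{tree}.
Keeping only the former is the Wandzura-Wilczek (WW) approximation \cite{WW,Bastami}.
The twist-two part is also what must be subtracted when quark-gluon correlations are extracted from the asymmetry \cite{Portela}.

In Ref.~\cite{LuoSun}, Luo and Sun computed the KM effect with TMD evolution, using tree-level matching, a WW input and a truncated collinear evolution kernel.
The matching has since been calculated at one loop, including twist three \cite{Rein}.
Target mass corrections were summed at tree level in Ref.~\cite{Moos}, and the leading large-$x$ terms of the coefficient were resummed in Ref.~\cite{delRio}.
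The closest work to ours is that of Alvaro, Kato, Pasquini, Pisano and Rodini \cite{Alvaro}.
They found that giving the external parton a transverse momentum multiplies the one-loop coefficients of gluon TMDs by a phase.
From this they obtained the twist-two part of the gluon $g_{1T}$ and the mass corrections at one loop.
They conjectured that the resulting relation between $g_{1T}$ and the helicity TMD $g_{1L}$ holds to all orders, and asked why the mass series of quarks and gluons coincide.
The matching of $g_{1L}$ itself is known at three loops \cite{Zhu}.

In this paper we prove the conjecture, to all orders in both $\alpha_s$ and the target mass.
The result is given in Eqs.~(\ref{main1}) and (\ref{main2}).
It fixes the two- and three-loop twist-two coefficients of $g_{1T}$ in all partonic channels, and it changes a term in the one-loop quark-from-gluon coefficient used in Ref.~\cite{Horstmann}.
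We then derive WW relations between the SIDIS structure functions themselves, Eqs.~(\ref{lowq}) and (\ref{R1})--(\ref{R3}).
The latter hold outside the TMD region and are, to our knowledge, new.
Two older ideas enter the proof: the covariance of light-cone correlators under transverse boosts \cite{CS}, and the superposition of on-shell partons used in the covariant parton model \cite{CPM}.
We use the second only as an identity between tensors, so no model of the nucleon is assumed.

Sec.~\ref{secII} sets up the framework and proves the relation between the TMDs.
Sec.~\ref{secIII} works out the matching coefficients, the mass corrections and the structure functions.
We conclude in Sec.~\ref{secIV}.

\section{Framework}\label{secII}

A lepton of helicity $\lambda_e$ scatters off a nucleon of mass $M$ and spin vector $S$,
\begin{equation}
l(\ell)+N(P,S)\to l(\ell')+h(P_h)+X .
\end{equation}
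With $q=\ell-\ell'$ and $Q^2=-q^2$, we use the variables
\begin{equation}
x=\frac{Q^2}{2P\cdot q},\quad y=\frac{P\cdot q}{P\cdot\ell},\quad z=\frac{P\cdot P_h}{P\cdot q},\quad
\gamma=\frac{2Mx}{Q},\quad q_T=\frac{\Ph}{z},\quad r=\frac{q_T}{Q}.
\end{equation}
Quark masses and the mass of $h$ are neglected.
Up to terms of order $\gamma^2$ the cross section is \cite{Bacchetta}
\begin{align}
\frac{2\pi\, d\sigma}{dx\,dy\,d\phi_S\,dz\,d^2\Ph}=\sigma_0\Big\{&F_{UU,T}+\varepsilon F_{UU,L}
+\lambda_e\lambda\Big[\sqrt{1-\varepsilon^2}\,F_{LL}+\sqrt{2\varepsilon(1-\varepsilon)}\cos\phi_h F_{LL}^{\cos\phi_h}\Big]\nonumber\\
&+\lambda_e|S_\perp|\sqrt{1-\varepsilon^2}\cos(\phi_h-\phi_S)F_{LT}^{\cos(\phi_h-\phi_S)}\nonumber\\
&+\lambda_e|S_\perp|\sqrt{2\varepsilon(1-\varepsilon)}\Big[\cos\phi_S F_{LT}^{\cos\phi_S}+\cos(2\phi_h-\phi_S)F_{LT}^{\cos(2\phi_h-\phi_S)}\Big]+\cdots\Big\}.
\label{xsec}
\end{align}
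Here $\lambda$ is the nucleon helicity, $\varepsilon=2(1-y)/[1+(1-y)^2]$ and $\sigma_0=2\pi\alpha_{em}^2[1+(1-y)^2]/(yQ^2)$.
As in Ref.~\cite{LuoSun}, the structure functions are those of Ref.~\cite{Bacchetta} divided by $x$.
The KM effect is
\begin{equation}
A_{LT}^{\cos(\phi_h-\phi_S)}=\frac{\sqrt{1-\varepsilon^2}\,F_{LT}^{\cos(\phi_h-\phi_S)}}{F_{UU,T}+\varepsilon F_{UU,L}} .
\end{equation}
For $q_T\ll Q$, TMD factorization gives \cite{Collins,Horstmann}
\begin{align}
F_{LL}&=H\sum_q e_q^2\int_0^\infty\frac{b_T\,db_T}{2\pi}J_0(b_Tq_T)\,g_{1L}^q(x,b_T)\,D_1^q(z,b_T),\nonumber\\
F_{LT}^{\cos(\phi_h-\phi_S)}&=MH\sum_q e_q^2\int_0^\infty\frac{b_T^2\,db_T}{2\pi}J_1(b_Tq_T)\,g_{1T}^q(x,b_T)\,D_1^q(z,b_T),
\label{fact}
\end{align}
where $H$ is the hard factor and all TMDs are taken at the scales $\mu^2=\zeta=Q^2$.
We write
\begin{equation}
[C\otimes f](x)=\int_x^1\frac{d\xi}{\xi}\,C\Big(\frac x\xi\Big)f(\xi),\qquad
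\ov f(x)=\int_x^1\frac{d\xi}{\xi}f(\xi).
\end{equation}
All other arguments, in particular $\mu$ and $\zeta$, are held fixed in these integrals.

We first define the TMD operator without reference to the target.
Let $n$ be a light-like vector, let $\kappa>0$, and let $b$ be any four-vector with $b\cdot n=0$ and $b^2=-b_T^2<0$.
For a quark,
\begin{equation}
\mathcal O_q(\kappa,b)=Z\int\frac{ds}{4\pi}\,e^{-i\kappa s}\,\bar\psi(sn+b)\,W\,\slashed n\gamma_5\,\psi(0),
\label{op}
\end{equation}
where $W$ is the staple-shaped Wilson line along $n$.
The antiquark operator is the charge conjugate.
The gluon operator has $F^{+\mu}W\widetilde F^{+}{}_{\mu}/\kappa$ in place of the quark bilinear, with an adjoint staple and with the normalization of the gluon helicity distribution.
For $b\cdot P=0$ the TMDs of parton $i$ are defined by \cite{Rein}
\begin{equation}
\langle P,S|\mathcal O_i(\kappa,b)|P,S\rangle=\lambda\,g_{1L}^i(x,b_T)+iM(b\cdot S)\,g_{1T}^i(x,b_T),\qquad
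x=\frac{\kappa}{P\cdot n},\quad \lambda=\frac{M\,S\cdot n}{P\cdot n}.
\label{def}
\end{equation}

We take two standard properties of this operator as input.
The first is multiplicative renormalization \cite{Collins,ren}.
With the $\delta$ regulator, the gluon field on each Wilson line is damped by $e^{-\delta|\tau|}$ at a displacement $\tau n$ from the parton field.
The ultraviolet and rapidity divergences are then removed by a number $Z$ that depends on the kinematics only through $b_T$, $\mu$, $\zeta$ and $\delta/\kappa$.
At fixed $\mu$ and $\zeta$ the operator therefore involves neither $P$ nor a second light-cone vector $\bar n$.
Since $(b+cn)^2=b^2$, a shift of $s$ in Eq.~(\ref{op}) gives
\begin{equation}
\mathcal O_i(\kappa,b+cn)=e^{i\kappa c}\,\mathcal O_i(\kappa,b).
\label{shift}
\end{equation}

The second input is the operator product expansion at small $b_T$ \cite{Collins,Moos,Rein}.
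Order by order in $\alpha_s$ and in $b$, $\mathcal O_i$ is a linear combination of light-ray operators, with coefficients independent of the target.
The leading term is
\begin{equation}
g_{1L}^i(x,b_T)=G_i(x,b_T)+O(b_T^2),\qquad G_i=\sum_j\Delta C_{ij}\otimes\Delta f_j ,
\label{hel}
\end{equation}
where $\Delta f_j$ are the helicity distributions of quarks, antiquarks and gluons, and $\Delta C_{ij}(u,b_T;\mu,\zeta)$ vanishes for $u>1$.

The light-ray operators generate local operators, which fall into Lorentz multiplets of definite twist.
They may be renormalized in any Lorentz covariant scheme.
The \emph{twist-two part} of $\mathcal O_i$ consists of all terms, at any power of $b$, that contain the symmetric traceless axial operators $O_a^{\mu_1\dots\mu_N}$ of twist two.
The label $a$ denotes a quark flavor or the gluon.
The other twist-two operators do not contribute to Eq.~(\ref{def}): the vector operators have spin-independent matrix elements, the transversity operators are chiral-odd, and the gluon helicity-flip operators vanish in a spin-$\frac12$ target.

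The twist-two part does not depend on the vector $\bar n$ used to organize the expansion.
Indeed, a change of $\bar n$ shifts the transverse vector $b$ by a multiple of $n$, which by Eq.~(\ref{shift}) multiplies the expansion by a number.
It also mixes the components of each multiplet among themselves.
Neither operation changes the twist of a term.
For the same reason the twist-two part obeys Eq.~(\ref{shift}) by itself.

Let $T_i(\kappa,b)[t]$ be the value of the twist-two part when the matrix elements of the $O_a^{\mu_1\dots\mu_N}$ are replaced by a collection $t$ of symmetric traceless tensors.
It is linear in $t$.
For a parton $j$ of positive helicity and light-like momentum $p$, the tree-level matrix elements form the collection
\begin{equation}
t_j(p)=\big\{2e_{aj}^N\,p^{\mu_1}\cdots p^{\mu_N}\big\},
\end{equation}
with constants $e^N_{aj}$ whose values we do not need.
The nucleon matrix elements form a collection $t(P,S)$.
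By the definition of $\Delta f_j$, for every light-like vector $m$,
\begin{equation}
t_a^{\mu_1\dots\mu_N}(P,S)\,m_{\mu_1}\cdots m_{\mu_N}
=2M(S\cdot m)(P\cdot m)^{N-1}\sum_j e_{aj}^N\int_0^1d\xi\,\xi^{N-1}\Delta f_j(\xi).
\label{tN}
\end{equation}
These contractions determine a symmetric traceless tensor completely, including its terms in $M^2$.
We now evaluate $T_i$ on $t_j(p)$, and then write $t(P,S)$ in terms of the $t_j(p)$.

Take any light-like $p$ with $p\cdot n>0$, and put $b'=b-(p\cdot b/p\cdot n)\,n$.
This vector is orthogonal to both $n$ and $p$, so it is transverse for the choice $\bar n\propto p$.
With that choice the only nonzero components of $t_j(p)$ are those with all indices plus.
In massless perturbation theory, dimensional analysis and longitudinal boost invariance allow a component with $l_\perp$ transverse and $l_-$ minus indices to appear only at order $b_T^{\,l_\perp+2l_-}$, up to logarithms.
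Only the leading term of the expansion therefore survives.
It is given by Eq.~(\ref{hel}) with $\Delta f_k(\xi)=\delta_{kj}\delta(1-\xi)$.
Returning from $b'$ to $b$ with Eq.~(\ref{shift}), we find
\begin{equation}
T_i(\kappa,b)[t_j(p)]=e^{iu\,p\cdot b}\,\Delta C_{ij}(u,b_T),\qquad u=\frac{\kappa}{p\cdot n},
\label{phase}
\end{equation}
to all orders in $\alpha_s$.
At one loop this is the phase found in Ref.~\cite{Alvaro}.

Next we define a signed, Lorentz invariant measure on the forward light cone,
\begin{equation}
d\omega_j(p;P)=\frac{d^3p}{\pi M^2p^0}\,\chi_j(w),\qquad w=\frac{2P\cdot p}{M^2},\qquad
\chi_j(w)=-\frac{d}{dw}\frac{\ov{\Delta f}_j(w)}{w}=\frac{\Delta f_j(w)+\ov{\Delta f}_j(w)}{w^2},
\end{equation}
with $\chi_j=0$ for $w>1$.
Let $\xi=p\cdot n/P\cdot n$, and let $\vec p_T$, of azimuth $\varphi$, be the part of $p$ transverse to $P$ and $n$.
Then $d^3p/p^0=d\xi\,d^2p_T/\xi$ and $w=\xi+\vec p_T^{\,2}/(\xi M^2)$, so that
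\begin{equation}
d\omega_j=d\xi\,dw\,\frac{d\varphi}{2\pi}\,\chi_j(w),\qquad |\vec p_T|=M\sqrt{\xi(w-\xi)},\qquad 0<\xi\le w\le1 .
\label{measure}
\end{equation}
The integral over $w$ gives $\ov{\Delta f}_j(\xi)/\xi$.
The same coordinates can be built on any light-like $m$ in place of $n$, and hence
\begin{equation}
\int d\omega_j\,(p\cdot m)^N=(P\cdot m)^N\int_0^1d\xi\,\xi^{N-1}\ov{\Delta f}_j(\xi)
=\frac{(P\cdot m)^N}{N}\int_0^1d\xi\,\xi^{N-1}\Delta f_j(\xi).
\end{equation}
We apply the derivative $M\,S\cdot\partial_P$, which is tangent to the mass shell because $S\cdot P=0$.
It turns $(P\cdot m)^N/N$ into $M(S\cdot m)(P\cdot m)^{N-1}$.
Comparison with Eq.~(\ref{tN}) gives the exact identity
\begin{equation}
t(P,S)=M\,S\cdot\partial_P\sum_j\int d\omega_j(p;P)\,t_j(p).
\label{grad}
\end{equation}

The functional $T_i$ is linear and independent of $P$.
At each order in $b$ it is a finite sum of convolutions in the plus momentum.
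These act on distributions of bounded support, which are fixed by their moments.
We may therefore take $T_i$ inside the derivative and the integral in Eq.~(\ref{grad}).
Only $\xi\ge x$ contributes, so the behavior of $\Delta f_j$ at small $\xi$ plays no role.

The exponent in Eq.~(\ref{phase}) is $u\,p\cdot b=x\,P\cdot b-(x/\xi)\,\vec p_T\cdot\vec b_T$.
Averaging over $\varphi$ with Eq.~(\ref{measure}) gives
\begin{align}
T_i(\kappa,b)[t(P,S)]&=M\,S\cdot\partial_P\Big[e^{ixP\cdot b}A_i(x,b_T)\Big],\label{pot}\\
A_i(x,b_T)&=\sum_j\int_x^1d\xi\,\Delta C_{ij}\Big(\frac x\xi,b_T\Big)\int_\xi^1dw\,\chi_j(w)\,J_0\Big(\rho\sqrt{w/\xi-1}\Big),\qquad\rho=xMb_T .\nonumber
\end{align}
The inner integral equals $1/\xi$ times the convolution of $uJ_0(\rho\sqrt{1/u-1})$ with $\Delta f_j+\ov{\Delta f}_j$.
As $\ov{\Delta f}_j=1\otimes\Delta f_j$, this is $[\mathcal K\otimes\Delta f_j](\xi)/\xi$ with
\begin{equation}
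\mathcal K(u;\rho)=u\,J_0\Big(\rho\sqrt{1/u-1}\Big)+\int_u^1du'\,J_0\Big(\rho\sqrt{1/u'-1}\Big).
\label{kernel}
\end{equation}
Convolutions commute at fixed $\rho$, so $A_i=\mathcal K\otimes G_i$.

It remains to take the derivative in Eq.~(\ref{pot}) at fixed $\kappa$, $n$ and $b$, and then to set $P\cdot b=0$.
Using $M\,S\cdot\partial_P\,x=-\lambda x$, we obtain $-\lambda x\,dA_i/dx+iM(b\cdot S)\,xA_i$.
Eq.~(\ref{def}) then identifies the two TMDs,
\begin{equation}
g_{1T}^{i,\rm tw2}=xA_i,\qquad g_{1L}^{i,\rm tw2}=-x\frac{dA_i}{dx},\qquad
A_i(x,b_T)=\int_x^1\frac{d\xi}{\xi}\,\mathcal K\Big(\frac x\xi;xMb_T\Big)G_i(\xi,b_T).
\label{main1}
\end{equation}
Since $A_i$ vanishes for $x>1$, it can be eliminated, and we arrive at
\begin{equation}
\boxed{\,g_{1T}^{i,\rm tw2}(x,b_T;\mu,\zeta)=x\int_x^1\frac{d\xi}{\xi}\,g_{1L}^{i,\rm tw2}(\xi,b_T;\mu,\zeta)\,}
\label{main2}
\end{equation}
for quarks, antiquarks and gluons, to all orders in $\alpha_s$ and in $Mb_T$.
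The absence of mass corrections parallels a known property of the inclusive WW relation \cite{TMC}.
In transverse momentum space, where the correlator is $\lambda g_{1L}+(\vec k_T\cdot\vec S_T/M)\,g_{1T}$, Eq.~(\ref{main2}) reads
\begin{equation}
g_{1T}^{\rm tw2}(x,k_T^2)=-2M^2x\,\frac{\partial}{\partial k_T^2}\,\ov g_{1L}^{\,\rm tw2}(x,k_T^2).
\label{kspace}
\end{equation}

\section{Analytical calculation}\label{secIII}

We begin with the matching coefficients.
Because $\mathcal K(u;0)=1$, the leading power of Eq.~(\ref{main1}) is
\begin{equation}
g_{1T}^{i,\rm tw2}=x\sum_jC^T_{ij}\otimes\Delta f_j+O(M^2b_T^2),\qquad
C^T_{ij}(u)=\int_u^1\frac{du'}{u'}\,\Delta C_{ij}(u').
\label{CT}
\end{equation}
Ref.~\cite{Zhu} gives all $\Delta C_{ij}$ through three loops in the 't~Hooft-Veltman-Breitenlohner-Maison scheme.
It gives them in $\ov{\rm MS}$ as well, apart from the three-loop pure-singlet factor of the scheme change.
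Eq.~(\ref{CT}) holds in both schemes, so one integration yields $C^T_{ij}$ to the same accuracy.
In terms of the function $\tilde g_j=x\,\ov{\Delta f}_j$ used in Ref.~\cite{LuoSun}, the matching coefficient is $u\,\Delta C_{ij}(u)$.
The evolution kernel of this function is $u\,\Delta P_{ij}(u)$, where $\Delta P_{ij}$ are the helicity splitting functions.

At one loop, with $a_s=\alpha_s/4\pi$ and $L=\ln(\mu^2b_T^2e^{2\gamma_E}/4)$, the $\ov{\rm MS}$ helicity coefficients are \cite{helNLO}
\begin{align}
\Delta C_{qq}&=(1+a_sC_Fc_0)\,\delta(1-u)+a_sC_F\Big\{-2L\Big[\frac{1+u^2}{1-u}\Big]_++2(1-u)\Big\},\nonumber\\
\Delta C_{qg}&=a_s\big\{-L(2u-1)+2(1-u)\big\},
\label{helone}
\end{align}
where $c_0=-L^2+2L\ln(\mu^2/\zeta)+3L-\pi^2/6$.
Eq.~(\ref{CT}) gives
\begin{align}
C^T_{qq}&=1+a_sC_F\big\{c_0+L\,[2\ln u-4\ln(1-u)-1-2u]-2(1-u)-2\ln u\big\},\label{qq}\\
C^T_{qg}&=a_s\big\{-L\,(2-2u+\ln u)-2(1-u)-2\ln u\big\}.\label{qg}
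\end{align}
The result of Ref.~\cite{Rein} is quoted in Eqs.~(18) and (19) of Ref.~\cite{Horstmann}, for a choice of $\zeta$ with $c_0=-\pi^2/6$.
It agrees with Eq.~(\ref{qq}) and with the term in $L$ of Eq.~(\ref{qg}).
The remaining term of $C^T_{qg}$ is printed there as $a_s(1-u+\frac12\ln u)$, which is incompatible with Eq.~(\ref{helone}).

We have not traced the origin of this difference, but Eq.~(\ref{qg}) can be checked in four dimensions with a quark mass $m_q$ as regulator.
Consider an on-shell gluon of positive helicity and transverse momentum $\vec p_T$.
Its $q\bar q$ light-cone wave function depends on $\vec l=\vec k_T-u\vec p_T$.
The helicity states $(+,-)$, $(-,+)$ and $(+,+)$ of the pair have weights $u^2l^2$, $(1-u)^2l^2$ and $m_q^2$.
The quark helicity distribution in $b$ space is therefore
\begin{align}
\frac{a_s}{\pi}\int d^2k_T\,e^{-i\vec k_T\cdot\vec b_T}\frac{(2u-1)l^2+m_q^2}{(l^2+m_q^2)^2}
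&=2a_se^{-iu\vec p_T\cdot\vec b_T}\big[(2u-1)K_0(m_qb_T)+(1-u)\,m_qb_TK_1(m_qb_T)\big]\nonumber\\
&\to e^{-iu\vec p_T\cdot\vec b_T}\Big[a_s(2u-1)\ln\frac{\mu^2}{m_q^2}+\Delta C_{qg}(u)\Big]
\end{align}
for $m_qb_T\to0$.
The first term in the bracket is the $\ov{\rm MS}$ quark helicity distribution of the gluon \cite{Buza}, and is removed by the matching.
The part of the remainder linear in $\vec p_T$ has the coefficient $u\,\Delta C_{qg}(u)$, which is equivalent to Eq.~(\ref{qg}).

There is also a check beyond one loop.
For $u\to1$ the diagonal helicity coefficient is proportional to $\delta(1-u)-\alpha[(1-u)^{-1-\alpha}]_+$, with $\alpha$ fixed by the Collins-Soper kernel.
Eq.~(\ref{CT}) turns this into $(1-u)^{-\alpha}$, the resummed form obtained in Ref.~\cite{delRio}.

We turn to the mass corrections.
Expanding the Bessel functions in Eq.~(\ref{kernel}) gives
\begin{equation}
\mathcal K(u;\rho)=1+\sum_{k\ge1}\frac{(-\rho^2/4)^k}{(k!)^2}\Big(\frac{1-u}{u}\Big)^k u\;{}_2F_1(1,1;k+1;1-u).
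\end{equation}
This is the tree-level series of Ref.~\cite{Moos}, in the form given in Eq.~(52) of Ref.~\cite{Alvaro} (where the gluon $g_{1T}$ is quoted with the opposite overall sign).
Eq.~(\ref{main1}) shows that the same kernel applies at every loop order.
It also explains why the twist-two series of $g_{1L}$ and $g_{1T}$ are the same for quarks and gluons.
The kernel comes from Eq.~(\ref{grad}), which uses only the Lorentz representation of the operators.

The size of these corrections can be bounded.
Inserting $0\le1-J_0(a)\le a^2/4$ in Eq.~(\ref{kernel}) gives $0\le1-\mathcal K\le(\rho^2/4)\ln(1/u)$, and so
\begin{equation}
\big|g_{1T}^{i,\rm tw2}-x\ov G_i\big|\le\frac{x^3M^2b_T^2}{4}\int_x^1\frac{d\xi}{\xi}\,\ln\frac{\xi}{x}\;|G_i(\xi,b_T)| .
\end{equation}
If $G_i$ has one sign on $[x,1]$, the relative correction is at most $\frac14M^2b_T^2\,x^2\ln(1/x)\le M^2b_T^2/(8e)$.
For a proton and $b_T\le1$~GeV$^{-1}$ this is below $4.1\%$ at any $x$.

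Now we consider the KM effect at $q_T\ll Q$.
For the full TMDs, at any $b_T$, define $R^q=g_{1T}^q-x\,\ov g_{1L}^{\,q}$.
By Eq.~(\ref{main2}), the expansion of $R^q$ contains no twist-two operator at any order in $\alpha_s$ or $b_T$.
Both TMDs evolve in $\mu$ and $\zeta$ by the same $x$-independent factor, so $R^q$ evolves by that factor too and is not generated by evolution.
Using $b_TJ_1(b_Tq_T)=-\partial J_0(b_Tq_T)/\partial q_T$ in Eq.~(\ref{fact}), we obtain
\begin{equation}
F_{LT}^{\cos(\phi_h-\phi_S)}=-xzM\,\frac{\partial\ov F_{LL}}{\partial\Ph}
+MH\sum_qe_q^2\int_0^\infty\frac{b_T^2\,db_T}{2\pi}J_1(b_Tq_T)\,R^qD_1^q .
\label{lowq}
\end{equation}
The bar acts on $x$ at fixed $z$, $\Ph$ and $Q$.
The WW approximation consists in dropping the last term.
The KM effect is then fixed by $F_{LL}$ for the same hadron, with no separate input for the fragmentation functions, the Collins-Soper kernel or the intrinsic transverse momentum.
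In particular, an $x$-independent nonperturbative factor in $g_{1L}$ carries over unchanged to $g_{1T}$, whereas in Ref.~\cite{LuoSun} this factor had to be borrowed from the Sivers function.

Finally we consider $q_T\gg\Lambda_{\rm QCD}$, including $q_T\sim Q$.
Here we need a third input, collinear factorization through the first subleading power.
This is the usual premise of twist-three calculations \cite{QS}, including those of related double spin asymmetries at lowest order \cite{ALT}, and we assume it.
The twist-two part now means the terms that contain the operators $O_a$ and the twist-two fragmentation functions.
It omits the three-parton correlators, and the product of transversity with twist-three fragmentation functions.

Let $\mathcal W$ be the double spin part of $(Q^2/2\alpha_{em}^2)(2P\cdot\ell)\,E'E_h\,d\sigma/(d^3\ell'\,d^3P_h)$ for $\lambda_e=1$.
It is the forward matrix element of an operator that depends only on $\ell$, $\ell'$ and $P_h$.
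We use $d^3\ell'/E'=y\,(P\cdot\ell)\,dx\,dy\,d\phi_S$ and $d^3P_h/E_h=dz\,d^2\Ph/z$, and set $\cosh\psi=(2-y)/y$.
Eq.~(\ref{xsec}) then gives $\mathcal W=\lambda\mathcal W_L+|S_\perp|\mathcal W_T$, with
\begin{align}
\mathcal W_L&=z\big[\cosh\psi\,F_{LL}+\sinh\psi\cos\phi_h\,F_{LL}^{\cos\phi_h}\big],\nonumber\\
\mathcal W_T&=z\big[\cosh\psi\cos(\phi_h-\phi_S)F_{LT}^{\cos(\phi_h-\phi_S)}
+\sinh\psi\big(\cos\phi_SF_{LT}^{\cos\phi_S}+\cos(2\phi_h-\phi_S)F_{LT}^{\cos(2\phi_h-\phi_S)}\big)\big].
\label{W}
\end{align}

The twist-two part of $\mathcal W$ is again a linear functional of $t$.
To evaluate it on $t_j(p)$ we align the collinear direction with $p$, as in the derivation of Eq.~(\ref{phase}).
Only the leading-power term survives.
The result is the helicity-dependent partonic cross section convoluted with the fragmentation functions, a Lorentz invariant function that we call $\hat w_j(p)$.

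We insert this in Eq.~(\ref{grad}) and expand about $p=\xi P$.
The term linear in $\vec p_T$ averages to zero.
Up to relative corrections of order $M^2/q_T^2$ and $M^2/Q^2$, we may treat $P$ as light-like and write
\begin{equation}
\mathcal W^{\rm tw2}=M\,S\cdot\partial_P\,\Omega,\qquad
\Omega(P)=\sum_j\int_0^1\frac{d\xi}{\xi}\,\ov{\Delta f}_j(\xi)\,\hat w_j(\xi P).
\end{equation}
The same expression with $\Delta f_j$ in place of $\ov{\Delta f}_j$ is $\mathcal W_L$.
Hence $\Omega(P)=\int_0^1d\beta\,\mathcal W_L(\beta P)/\beta$.
The rescaling $P\to\beta P$ sends $x$ to $x/\beta$ and leaves $y$, $z$, $\Ph$ and $\phi_h$ unchanged, so $\Omega=\ov{\mathcal W}_L$.

To take the derivative we introduce $\hat t=(q+2xP)/Q$ and $v=(\ell+\ell')/Q$, together with the unit spacelike vectors $\hat h$ and $\hat s$ along $\Ph$ and $S_\perp$.
They satisfy
\begin{equation}
v\cdot\hat t=\cosh\psi,\quad v\cdot\hat h=-\sinh\psi\cos\phi_h,\quad v\cdot\hat s=-\sinh\psi\cos\phi_S,\quad
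\hat s\cdot\hat h=-c,
\end{equation}
where now $c=\cos(\phi_h-\phi_S)$.
In terms of these vectors,
\begin{equation}
\Omega=z\,v\cdot\big(\ov F_{LL}\,\hat t-\ov F_{LL}^{\cos\phi_h}\,\hat h\big),\qquad
P_h=\frac{z}{2}\big[(1+r^2)\,Q\,\hat t+2rQ\,\hat h+(1-r^2)\,q\big].
\label{Omega}
\end{equation}
Let $\delta=M\hat s\cdot\partial_P$, at fixed $\ell$, $\ell'$ and $P_h$.
The definitions give $\delta x=0$, $\delta\hat t=\gamma\hat s$ and $\delta z=-\gamma czr$.
Since $P_h\cdot q=-zQ^2(1-r^2)/2$ is fixed, $\delta r=-\gamma c(1-r^2)/2$.
From $\Ph=zrQ$, and from $\delta P_h=0$ in Eq.~(\ref{Omega}), it follows that
\begin{equation}
\delta\Ph=-\gamma c\,\eta\,\Ph,\qquad
\delta\hat h=\gamma\big[c\,\hat t-\eta\,(\hat s-c\,\hat h)\big],\qquad \eta=\frac{1+r^2}{2r}.
\end{equation}
For any function $F(x,z,\Ph,Q)$ we thus have $\delta(zF)=-\gamma cz\,\mathcal DF$, where
\begin{equation}
\mathcal DF=r\,\frac{\partial(zF)}{\partial z}+\eta\,\Ph\frac{\partial F}{\partial\Ph}.
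\end{equation}
Collecting the terms,
\begin{equation}
\mathcal W_T^{\rm tw2}=\delta\Omega=\gamma z\,v\cdot\Big\{-c\big(\mathcal D\ov F_{LL}+\ov F_{LL}^{\cos\phi_h}\big)\hat t
+\big(\ov F_{LL}+\eta\ov F_{LL}^{\cos\phi_h}\big)\hat s+c\,\big[(\mathcal D-\eta)\ov F_{LL}^{\cos\phi_h}\big]\hat h\Big\}.
\end{equation}
We use $2c\cos\phi_h=\cos\phi_S+\cos(2\phi_h-\phi_S)$ and compare with Eq.~(\ref{W}).
To all orders in $\alpha_s$, the twist-two parts of the three structure functions are
\begin{align}
F_{LT}^{\cos(\phi_h-\phi_S)}&=-\gamma\Big[\mathcal D\,\ov F_{LL}+\ov F_{LL}^{\cos\phi_h}\Big],\label{R1}\\
F_{LT}^{\cos\phi_S}&=-\gamma\Big[\ov F_{LL}+\tfrac12(\mathcal D+\eta)\,\ov F_{LL}^{\cos\phi_h}\Big],\label{R2}\\
F_{LT}^{\cos(2\phi_h-\phi_S)}&=-\tfrac12\gamma\,(\mathcal D-\eta)\,\ov F_{LL}^{\cos\phi_h}.\label{R3}
\end{align}
Any fixed-order calculation for a longitudinally polarized target therefore gives these quantities at the same order.

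These relations pass three checks.
First, for $r\ll1$ we have $\gamma\mathcal D\to xzM\,\partial/\partial\Ph$, and the last term of Eq.~(\ref{R1}) is power suppressed.
Eq.~(\ref{R1}) then reduces to the first term of Eq.~(\ref{lowq}), which was derived without the third input.
One formula thus describes the twist-two KM effect in both regions.

Second, the combination in Eq.~(\ref{R2}) is a total divergence,
\begin{equation}
\Ph(\mathcal D+\eta)F=\frac{\partial}{\partial z}\frac{\Ph^2F}{Q}+\frac{\partial}{\partial\Ph}\big(\eta\Ph^2F\big).
\end{equation}
Up to boundary terms, integration over the hadron momentum leaves only $-\gamma\ov F_{LL}$.
This is the form of the inclusive relation $g_1+g_2=\ov g_1$ \cite{WW}.

Third, we can insert the parton-model WW expressions $F_{LL}=\mathcal I[g_{1L}D_1]$ and $F_{LL}^{\cos\phi_h}=-(2/Q)\,\mathcal I[k_h\,g_{1L}D_1]$.
Here $\mathcal I$ is the transverse momentum convolution and $k_h$ is the component of the quark momentum $\vec k_T$ along $\vec P_{h\perp}$.
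For $r\ll1$ we have $\mathcal D\pm\eta\to(Q/2)(\partial/\partial q_T\pm1/q_T)$.
An integration by parts moves these derivatives onto $\vec k_T$.
With Eq.~(\ref{kspace}), Eqs.~(\ref{R2}) and (\ref{R3}) become
\begin{equation}
F_{LT}^{\cos\phi_S}=-\frac{2M}{Q}\,\mathcal I\Big[\frac{k_T^2}{2M^2}\,g_{1T}D_1\Big],\qquad
F_{LT}^{\cos(2\phi_h-\phi_S)}=-\frac{2M}{Q}\,\mathcal I\Big[\frac{2k_h^2-k_T^2}{2M^2}\,g_{1T}D_1\Big].
\end{equation}
These are the tree-level results of Ref.~\cite{Bacchetta} with the quark-gluon and quark mass terms dropped.

\section{Conclusion}\label{secIV}

In this paper we have shown that the twist-two part of the KM function is fixed by that of the helicity TMD through the WW integral, with neither radiative nor target mass corrections.
The proof uses the multiplicative renormalization of the TMD operator, its small-$b_T$ expansion and Lorentz covariance.
It establishes the conjecture of Ref.~\cite{Alvaro}, carries the three-loop helicity matching over to $g_{1T}$, and sums the mass corrections at every loop order.
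At small transverse momentum, the twist-two KM effect then follows from $F_{LL}$ by one integration and one derivative.
Given collinear factorization at the first subleading power, Eqs.~(\ref{R1})--(\ref{R3}) extend this to large transverse momentum and to the other two double spin modulations.

These results concern the twist-two part only.
The twist-three part of $g_{1T}$ enters at the same power, and we have not improved on its one-loop matching \cite{Rein}.
We have also made no comparison with data.
Measurements with longitudinally and transversely polarized targets at the same $z$, $\Ph$ and $Q$ would allow a direct test.
Where factorization applies, a violation of Eq.~(\ref{R1}) cannot come from missing perturbative orders or from the choice of twist-two input, and would be evidence for higher-twist correlations.

\end{document}
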